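\documentclass[11pt,reqno]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\I}{\mathcal{I}}

\title{A Short Proof of Uniqueness Criteria for the 3d Oseen Vortex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Oseen vortex column solves the 3d Navier-Stokes equations with initial vorticity carried by a straight line. Bedrossian and Golding showed that, for any circulation, it is the only mild solution that obeys certain weighted bounds and becomes two-dimensional as $t\searrow0$. We give a short proof which treats their periodic and whole-line theorems together, and which needs neither the bound on the vertical derivative nor the vertical localization assumed there. The idea is to blow up the normalized difference between the solution and the Oseen vortex, cut off its high vertical frequencies, and blow up again. This produces a nonzero $z$-independent solution of the linearized equation, which elementary estimates rule out. The 3d stability and uniqueness theory behind the original proof is not used. Apart from textbook analysis, we quote only the uniqueness theorem for a point vortex in the plane.
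\end{abstract}

\tableofcontents

\section{Introduction}

Write points of $\R^3$ as $y=(x,z)\in\R^2\times\R$. The vorticity $\omega$ of a viscous incompressible fluid satisfies
\begin{equation}
\partial_t\omega-\Delta\omega=\nabla\times(u\times\omega),\qquad \nabla\cdot\omega=0,
\end{equation}
and the velocity is recovered from the Biot-Savart law
\begin{equation}\label{BS}
u(y)=K\omega(y):=\frac1{4\pi}\int_{\R^3}\omega(y-y')\times\frac{y'}{|y'|^3}\,dy'.
\end{equation}
Our initial datum is the straight vortex filament $\omega_0=\alpha e_z\delta_{x=0}$, with circulation $\alpha\in\R$ of any size. The equation is understood in the integral form
\begin{equation}\label{mild}
\omega(t)=e^{t\Delta}\omega_0+\I(u\times\omega)(t),\qquad
\I F(t):=\int_0^t\nabla\times e^{(t-s)\Delta}F(s)\,ds.
\end{equation}
Let $G_t(x)=(4\pi t)^{-1}e^{-|x|^2/4t}$. The \emph{Oseen vortex} and its velocity are
\begin{equation}\label{oseen}
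\omega^g=e^{t\Delta}\omega_0=\alpha G_t(x)e_z,\qquad
u^g=\frac{\alpha}{2\pi}\frac{x^\perp}{|x|^2}\Big(1-e^{-|x|^2/4t}\Big).
\end{equation}
This pair solves \eqref{mild} because $u^g\times\omega^g$ is a gradient. The question is whether there are other solutions.

For small $|\alpha|$ the problem falls under the Morrey space theory of Giga and Miyakawa \cite{GM}. For large $|\alpha|$ a short time interval does not help, since the datum is scale invariant. In the plane, Gallay and Wayne \cite{GW} proved uniqueness for every $\alpha$; see also \cite{GGL}, and \cite{GG} for general measures. Gallay and \v{S}ver\'ak \cite{GS} proved uniqueness for circular filaments among axisymmetric flows without swirl. With no symmetry assumption, Bedrossian, Germain and Harrop-Griffiths \cite{BGH} developed a linear stability theory for \eqref{oseen}, and deduced uniqueness among solutions close to it in a critical norm. Later work on curved filaments includes \cite{GH,FIV}.

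Bedrossian and Golding \cite{BG} replaced closeness to \eqref{oseen} by conditions which say that the solution is asymptotically two-dimensional. They prove that the trajectory in self-similar variables is precompact, compare the 3d linear propagators with their 2d limits, and show that the limit set as $t\searrow0$ is invariant under the 2d flow. The rigidity theorem of \cite{GW} identifies this set, and the uniqueness theorem of \cite{BGH} finishes the argument. The periodic and whole-line cases are treated separately.

We prove these criteria directly from \eqref{mild}. Of the two external theorems just mentioned we keep only the planar one, and the only propagator we estimate is the heat kernel.

\section{Main results}

Throughout, $z$ ranges over $D=\T$ or $D=\R$.

\subsection{Preliminaries}

As in \cite{BGH,BG}, the hypotheses are phrased in the variables
\[
\tau=\log t,\qquad \xi=x/\sqrt t,\qquad w(\tau,\xi,z)=t\,\omega(t,x,z),
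\]
and $w^\xi$, $w^z$ are the horizontal and vertical parts of $w$. Set
\[
\|f\|_{L^2(m)}=\|(1+|\xi|^2)^{m/2}f\|_{L^2(\R^2)},\qquad
\|f\|_{B_zL^2(m)}=\int\|\hat f(\cdot,\zeta)\|_{L^2(m)}\,d\zeta,
\]
where $\hat f$ is the Fourier transform in $z$ and the integral is a sum if $D=\T$. We work mostly with the \emph{vertical envelope}
\[
[f](x)=\operatorname*{ess\,sup}_{z}|f(x,z)|.
\]
Fourier inversion and Minkowski's inequality give
\begin{equation}\label{embed}
\|[f]\|_{L^2(m)}\lesssim\|f\|_{B_zL^2(m)}.
\end{equation}

\begin{definition}[Mild solution]\label{def:mild}
Let $M^{3/2}$ be the space of vector measures whose mass on balls of radius $r$ is uniformly $O(r)$. A \emph{mild solution} on $[0,T]$ is a bounded, weak-$\star$ continuous map $\omega:[0,T]\to M^{3/2}$ with $\omega(0)=\omega_0$, for which the integral in \eqref{mild} converges and \eqref{mild} holds.
\end{definition}

\subsection{Statement of Main Results}

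\begin{theorem}\label{main}
Let $\alpha\in\R$, and let $\omega$ be a mild solution on $[0,T]\times\R^2\times D$ with initial datum $\alpha e_z\delta_{x=0}$. Assume that
\begin{itemize}
\item[(i)] $\sup_{\tau\le\log T}\|[w(\tau)]\|_{L^2(m)}<\infty$ for some $m>1$;
\item[(ii)] as $\tau\to-\infty$, either $\|[w^\xi(\tau)]\|_{L^1}\to0$ or $e^{\tau/2}\|[\partial_zw(\tau)]\|_{L^1}\to0$.
\end{itemize}
Then $\omega=\omega^g$ on $(0,T]$.
\end{theorem}

In the norms of \cite{BG} this reads as follows. Put $w_c=w-\alpha G_1e_z$. When $D=\T$, a bound on $w_c$ in $B_zL^2(m)$ is equivalent to a bound on $w$.

\begin{corollary}\label{cor}
Let $\omega$ be a mild solution on $[0,T]\times\R^2\times D$ with initial datum $\alpha e_z\delta_{x=0}$, and let $m>1$. Assume that $\limsup_{\tau\to-\infty}\|w_c(\tau)\|_{B_zL^2(m)}<\infty$ and that one of the following holds:
\begin{itemize}
\item[(a)] $\lim_{\tau\to-\infty}\|w^\xi(\tau)\|_{B_zL^2(m)}=0$;
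\item[(b)] $\limsup_{\tau\to-\infty}\|\partial_zw(\tau)\|_{B_zL^2(m)}<\infty$.
\end{itemize}
Then $\omega$ is the Oseen vortex. Precisely, $\omega=\omega^g$ for all small $t$, and on every interval $(0,T_0]$ on which $w_c$ is bounded in $B_zL^2(m)$.
\end{corollary}

\begin{remark}
Case (a) contains Theorem 2.1 of \cite{BG} when $D=\T$, and Theorem 2.2 of \cite{BG} when $D=\R$. Those theorems assume in addition that $m>2$ and that $\partial_zw^z$ is bounded in $B_zL^2(m)$; the second also assumes such a bound on $zw_c^z$. Case (b) contains Corollary 2.1.1 of \cite{BG}, without its assumption that $w^\xi$ tends weakly to zero.
\end{remark}

\begin{remark}
The hypotheses of \cite{BG} concern only $t\searrow0$, while the conclusion is written for all $t>0$. We understand the solution to be continued with $w_c$ locally bounded in $B_zL^2(m)$. This is what the proof in \cite{BG} covers, since it ends by placing $\omega$ in the uniqueness class of \cite{BGH}, which requires a bound throughout the time interval. If nothing beyond Definition \ref{def:mild} were required at later times, then taking $\alpha=0$ and delaying a solution would make all the hypotheses vacuous. The assertion would then include unconditional uniqueness of the zero solution in $M^{3/2}$, which is proved neither there nor here.
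\end{remark}

\begin{remark}
Several ingredients are borrowed. Identifying the limit at $t=0$ by compactness and planar rigidity (Lemma \ref{lem:limit}) is the strategy of \cite{GG,GS,BG}. Among these, \cite{GS} also combines it with Gaussian bounds and a Gaussian-weighted energy. In the plane such bounds go back to \cite{O,CL}. Giga and Miura \cite{GMi} used the fact that aligned vorticity has two-dimensional blow-up limits. The cancellations in Lemma \ref{lem:planar} are those of \cite{GW}. The observation that each fixed vertical frequency behaves two-dimensionally as $t\searrow0$ underlies the linear theory of \cite{BGH}; compare \cite{GMa} for Burgers vortices. Normalizing a blow-up sequence in order to reach a linear Liouville theorem is a classical device, see for instance \cite{S}. The contribution of this paper is to apply that device twice, in a space where it takes the place of the 3d stability theory.
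\end{remark}

\subsection{Conventions}

\begin{itemize}
\item Fields on $\R^2\times\T$ are regarded as periodic fields on $\R^3$. The periodic heat and Biot-Savart kernels are the periodizations of those on $\R^3$, so \eqref{BS} and \eqref{mild} are unchanged. From now on $D=\R$.
\item We write $f=(f^x,f^z)$, $x^\perp=(-x_2,x_1)$ and $\nabla^\perp=(-\partial_2,\partial_1)$. Lebesgue norms and the convolution $*$ are taken on $\R^2$, while $*_z$ is convolution in $z$.
\item Constants in $\lesssim$ may depend on $\alpha$, $m$ and the bounds assumed in the statement being proved. They never depend on time, position or the index of a sequence.
\end{itemize}

\section{Preliminaries}

\subsection{Analysis in a Gaussian Space}

We measure fields against the slightly wider Gaussian
\[
H_t(x)=G_{3t/2}(x)=\frac1{6\pi t}e^{-|x|^2/6t}.
\]
It satisfies $H_{t-s}*H_s=H_t$ and $(1+|x|/\sqrt t)G_t\lesssim H_t$. The integral $\int H_t^2/G_t\,dx$ is finite and independent of $t$. Integrating the absolute values of the kernels of $K$ and $\I$ in $z$ gives
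\begin{equation}\label{kernels}
[Kf]\le|x|^{-1}*[f],\qquad
[\I F(t)]\lesssim\int_0^t\frac{H_{t-s}*[F(s)]}{\sqrt{t-s}}\,ds.
\end{equation}
Define
\[
\|f\|_T=\sup_{0<t\le T}\big\|[f(t)]/H_t\big\|_{L^\infty},
\]
and let $X_T$ be the space of continuous fields on $(0,T]\times\R^3$ with $\|f\|_T<\infty$. Put
\[
Q(a,b)=Ka\times b+Kb\times a.
\]
Since $|x|^{-1}*H_t\lesssim(|x|+\sqrt t)^{-1}$ and $\int_0^t(s(t-s))^{-1/2}ds=\pi$, the bounds \eqref{kernels} imply
\begin{equation}\label{basic}
\sqrt t\,|Q(a,b)(t,y)|\lesssim\|a\|_t\|b\|_t\,\frac{H_t(x)}{1+|x|/\sqrt t},
\qquad
\|\I F\|_T\lesssim\|\sqrt t\,F\|_T,
\end{equation}
with absolute constants.

Both the difference equation and the linearized equation will have the form
\begin{equation}\label{eq}
\Omega=\I Q(a,\Omega).
\end{equation}
For $\lambda>0$ and $z_0\in\R$, let
\[
S_{\lambda,z_0}f(t,x,z)=\lambda^2f(\lambda^2t,\lambda x,z_0+\lambda z).
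\]
Unlike the passage from $\omega$ to $w$, this rescales $z$ as well as $x$. Equation \eqref{eq} is preserved when $S_{\lambda,z_0}$ is applied to both $a$ and $\Omega$. Moreover,
\[
S_{\lambda,z_0}\omega^g=\omega^g,\qquad \|S_{\lambda,z_0}f\|_1=\|f\|_{\lambda^2}.
\]
\emph{Convergence} of a sequence of fields will mean locally uniform convergence on $(0,1]\times\R^3$.

\begin{lemma}[Compactness]\label{lem:compact}
\leavevmode
\begin{itemize}
\item[(a)] If $\|\sqrt t\,F\|_T<\infty$, then $\I F\in X_T$. If $\|\sqrt t\,F_n\|_1$ is bounded, then a subsequence of $\I F_n$ converges to an element of $X_1$.
\item[(b)] If $a_n\to a$ and $b_n\to b$, with both sequences bounded in $X_1$, then $Q(a_n,b_n)\to Q(a,b)$ and $\I Q(a_n,b_n)\to\I Q(a,b)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $\|\sqrt t\,F\|_T\le1$ and $2\delta\le t_0\le t\le T$. Split the time integral in $\I F(t)$ at $s=\delta$. By \eqref{kernels}, the early part is $O(\delta^{1/2}t_0^{-3/2})$. The late part is the space-time convolution of a function bounded by $\delta^{-3/2}$ with the gradient of the heat kernel, which is integrable on $(0,T)\times\R^3$. By continuity of translations in $L^1$, it has a modulus of continuity independent of $F$. Hence the fields $\I F$ are equicontinuous on $[t_0,T]\times\R^3$. Now use \eqref{basic} and the Arzel\`a-Ascoli theorem.

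(b) Let $(t_n,y_n)\to(t,y)$ with $t>0$. The integrand \eqref{BS} for $Ka_n(t_n,y_n)$ is bounded by $C|y'|^{-2}e^{-c|x'|^2}$, which is integrable on $\R^3$. Thus $Ka_n(t_n,y_n)\to Ka(t,y)$, and likewise for $b_n$. This proves the first claim. The second holds pointwise by \eqref{basic} and dominated convergence, and then locally uniformly by (a).
\end{proof}

\subsection{The Vorticity Equation on $\R^2$}

Let $k(x)=x^\perp/(2\pi|x|^2)$. If $f$ does not depend on $z$, then neither does $Kf$, and $(Kf)^x=k*f^z$. The following is the one result on the Navier-Stokes equations that we quote.

\begin{theorem}[Gallay and Wayne \cite{GW}; see {\cite[Theorem 1.1]{GGL}}]\label{thm:2d}
Let $\rho\in C((0,T);L^1\cap L^\infty(\R^2))$ solve
\[
\partial_t\rho+\nabla\cdot\big((k*\rho)\rho\big)=\Delta\rho,
\]
in the sense that Duhamel's formula holds between any two positive times. If $\rho(t)$ is bounded in $L^1$ and $\rho(t)\rightharpoonup^*\alpha\delta_0$ as $t\searrow0$, then $\rho(t)=\alpha G_t$.
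\end{theorem}

\section{Proof of Theorem \ref{main}}

\subsection{Proof Sketch}

Since $\I(u^g\times\omega^g)=0$, the difference $\Omega=\omega-\omega^g$ solves
\begin{equation}\label{eqeps}
\Omega=\I Q\big(\omega^g+\tfrac\epsilon2\Omega,\,\Omega\big)
\end{equation}
with $\epsilon=1$. The case $\epsilon=0$ is the linearization at the Oseen vortex. There are four steps.
\begin{itemize}
\item First, assumption (i) implies that $\omega\in X_T$.
\item Second, for $\epsilon\in\{0,1\}$, equation \eqref{eqeps} has no nonzero $z$-independent solution in $X_1$.
\item Third, assumption (ii) then forces the rescalings of $\omega$ to converge to $\omega^g$. If $\Omega\ne0$, suitable normalized rescalings of $\Omega$ converge to a nonzero solution of the linearized equation.
\item Fourth, the linearized equation commutes with vertical frequency cutoffs. After a cutoff, a second blow-up removes the dependence on $z$, which contradicts the second step.
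\end{itemize}

\subsection{Step 1: A Gaussian Bound}

\begin{lemma}\label{lem:gauss}
A mild solution satisfying assumption (i) of Theorem \ref{main} belongs to $X_T$.
\end{lemma}

\begin{proof}
Let $W=[\omega]$ and $V=[u]$. Since $m>1$, assumption (i) and H\"older's inequality give
\begin{equation}\label{start}
\|W(t)\|_{L^p}\lesssim t^{\frac1p-1}\quad(1\le p\le2),\qquad
\int_{|x|>R\sqrt t}W(t)\,dx\lesssim R^{1-m}\quad(R\ge1).
\end{equation}
By \eqref{mild} and \eqref{kernels}, we have $V\le|x|^{-1}*W$ and, for some constant $C_0$,
\begin{equation}\label{Wineq}
W(t)\le C_0H_t+C_0\int_0^t\frac{H_{t-s}*(VW)(s)}{\sqrt{t-s}}\,ds.
\end{equation}

We first bound $V$ and $W$ pointwise. The Hardy-Littlewood-Sobolev inequality gives $\|V\|_{L^8}\lesssim\|W\|_{L^{8/5}}\lesssim t^{-3/8}$. Hence $\|VW\|_{L^{8/5}}\le\|V\|_{L^8}\|W\|_{L^2}\lesssim t^{-7/8}$, and Young's inequality in \eqref{Wineq} yields
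\[
\|W(t)\|_{L^4}\lesssim t^{-3/4}+\int_0^t(t-s)^{-7/8}s^{-7/8}\,ds\lesssim t^{-3/4}.
\]
Splitting $|x|^{-1}$ at a suitable radius shows that $\||x|^{-1}*g\|_{L^\infty}\lesssim\|g\|_{L^1}^{1/3}\|g\|_{L^4}^{2/3}$. Apply this to $W$ and to $W\mathbf 1_{|x|>R\sqrt t}$. With \eqref{start}, we obtain
\begin{equation}\label{Vsmall}
\sqrt t\,V\lesssim1\ \text{ everywhere},\qquad
\sqrt t\,V\lesssim R^{-1}+R^{(1-m)/3}\ \text{ for }|x|\ge2R\sqrt t,
\end{equation}
where $R^{-1}$ accounts for the part of $W$ in the disc of radius $R\sqrt t$. Return to \eqref{Wineq}, estimating $VW$ in $L^1$ for $s<t/2$ and in $L^4$ for $s>t/2$:
\[
\|W(t)\|_{L^\infty}\lesssim t^{-1}+\int_0^{t/2}(t-s)^{-3/2}s^{-1/2}\,ds+\int_{t/2}^t(t-s)^{-3/4}s^{-5/4}\,ds\lesssim t^{-1}.
\]

By \eqref{Vsmall}, we can fix $R$ so that $\sqrt t\,V\le(2\pi C_0)^{-1}$ for $|x|\ge2R\sqrt t$. In the remaining disc, $VW\lesssim t^{-3/2}\lesssim_R t^{-1/2}H_t$. Consider the positive operator
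\[
Ag(t)=\frac1\pi\int_0^t\frac{H_{t-s}*g(s)}{\sqrt{s(t-s)}}\,ds.
\]
It satisfies $AH=H$ and does not increase $\sup_t\|g(t)\|_{L^1}$. Inequality \eqref{Wineq} now gives $W\le MH+\frac12AW$ for some constant $M$, that is,
\[
W-2MH\le\tfrac12A(W-2MH).
\]
So $Z=(W-2MH)_+$ obeys $Z\le\frac12AZ$. Since $\sup_t\|Z(t)\|_{L^1}$ is finite, $Z=0$. Thus $\|\omega\|_T\le2M$. Continuity follows from \eqref{mild}, \eqref{basic} and Lemma \ref{lem:compact}(a).
\end{proof}

\subsection{Step 2: Solutions Independent of $z$}

\begin{lemma}\label{lem:planar}
Let $\epsilon\in\{0,1\}$. If $\Omega\in X_1$ solves \eqref{eqeps} and does not depend on $z$, then $\Omega=0$.
\end{lemma}

\begin{proof}
Put $U=K\Omega$ and $b=u^g+\epsilon U$. The equation reads
\[
\Omega=\I F,\qquad F=b\times\Omega+U\times\omega^g.
\]
In particular $\Omega$ is divergence free, so $\nabla\times U=\Omega$. The usual bootstrap with interior parabolic estimates on unit balls shows that $\Omega$ and $U$ are smooth. It also shows that every derivative of $\Omega$ is $O(e^{-|x|^2/7t})$, locally uniformly in $t\in(0,1]$. As $2/7>1/4$, this justifies the integrations by parts below.

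\emph{The vertical velocity.} Let $\theta=U^z$. Then $\Omega^x=-\nabla^\perp\theta$, and so $F^z=-b^x\cdot\nabla\theta$. The horizontal part of $\Omega=\I F$ says that $\theta$ has the same gradient as
\[
\tilde\theta(t)=\int_0^te^{(t-s)\Delta}F^z(s)\,ds.
\]
By \eqref{basic}, $|\tilde\theta|\lesssim\sqrt t\,H_t$. Both functions vanish as $|x|\to\infty$, so they are equal. Therefore
\[
\partial_t\theta+b^x\cdot\nabla\theta=\Delta\theta,\qquad \|\theta(t)\|_{L^1}\lesssim\sqrt t.
\]
The drift $b^x$ is divergence free, so $\|\theta(t)\|_{L^1}$ is nonincreasing. Hence $\theta=0$.

It follows that $\Omega=fe_z$ and $U=k*f$, where
\begin{equation}\label{feq}
f(t)=-\int_0^t\nabla\cdot e^{(t-s)\Delta}\big(bf+\alpha G_sU\big)(s)\,ds.
\end{equation}
In particular $\int f(t)\,dx=0$.

\emph{The case $\epsilon=1$.} Since $u^g\cdot\nabla G_t=0$, the function $\rho=\alpha G_t+f$ solves the planar vorticity equation. The function $f$ is continuous, has mean zero, and satisfies $|f|\lesssim H_t$. So $\rho$ meets all the hypotheses of Theorem \ref{thm:2d}, and $f=0$.

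\emph{The case $\epsilon=0$.} Now \eqref{feq} gives
\[
\partial_tf+u^g\cdot\nabla f=\Delta f+\frac{\alpha}{2t}(x\cdot U)G_t.
\]
Let $q=f/G_t$ and $E(t)=\int q^2G_t\,dx$. Then $E$ is bounded on $(0,1]$, because $|f|\lesssim H_t$. Using $\partial_tG_t=\Delta G_t$, we compute
\[
E'=-2\int|\nabla q|^2G_t\,dx-\int\frac{u^g}{G_t}\cdot\nabla(f^2)\,dx+\frac\alpha t\int(x\cdot U)f\,dx.
\]
The second integral vanishes because $u^g/G_t$ is divergence free. The third vanishes by antisymmetry in $(x,x')$:
\[
\int(x\cdot U)f\,dx=-\frac1{2\pi}\iint\frac{x\cdot x'^\perp}{|x-x'|^2}f(x)f(x')\,dx\,dx'=0.
\]
Since $\int qG_t\,dx=0$, the Gaussian Poincar\'e inequality gives $E\le2t\int|\nabla q|^2G_t\,dx$. Thus $(tE)'\le0$. As $tE(t)\to0$ when $t\searrow0$, we conclude that $E=0$.
\end{proof}

\subsection{Step 3: Blow-up}

Call $a\in X_T$ \emph{asymptotic to $\omega^g$} if $S_{\lambda_n,z_n}a\to\omega^g$ for all sequences $\lambda_n\to0$ and $z_n\in\R$.

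\begin{lemma}\label{lem:limit}
Under the assumptions of Theorem \ref{main}, $\omega$ is asymptotic to $\omega^g$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:gauss}, the fields $\Omega_n=S_{\lambda_n,z_n}\omega-\omega^g$ are bounded in $X_1$ for large $n$. They solve \eqref{eqeps} with $\epsilon=1$. By \eqref{basic} and Lemma \ref{lem:compact}, every subsequence has a further subsequence converging to a solution $\Omega_\infty\in X_1$ of the same equation. For fixed $t$ and $\tau_n=\log(\lambda_n^2t)$,
\[
\|[\Omega_n^x(t)]\|_{L^1}=\|[w^\xi(\tau_n)]\|_{L^1},\qquad
\sqrt t\,\|[\partial_z\Omega_n(t)]\|_{L^1}=e^{\tau_n/2}\|[\partial_zw(\tau_n)]\|_{L^1}.
\]
Assumption (ii) therefore gives $\Omega_\infty^x=0$ or $\partial_z\Omega_\infty=0$. The first alternative implies the second, since $\Omega_\infty$ is divergence free. By Lemma \ref{lem:planar}, $\Omega_\infty=0$.
\end{proof}

The next lemma is the one we use twice. The factor $(1+|x|/\sqrt t)^{-1}$ in \eqref{basic} is what keeps its limit from vanishing.

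\begin{lemma}\label{lem:blowup}
Let $a\in X_T$ be asymptotic to $\omega^g$, and let $\Omega\in X_T$ be a nonzero solution of $\Omega=\I Q(a,\Omega)$. Then there are $\lambda_n\to0$ and $z_n\in\R$ such that
\[
\Omega_n=\frac{S_{\lambda_n,z_n}\Omega}{\|\Omega\|_{\lambda_n^2}}
\]
converges to a nonzero solution $\Omega_\infty\in X_1$ of $\Omega_\infty=\I Q(\omega^g,\Omega_\infty)$.
\end{lemma}

\begin{proof}
First, $\|\Omega\|_t>0$ for every $t>0$. Otherwise $\Omega$ vanishes on a maximal interval $(0,t_0]$ with $0<t_0<T$. The time integral in \eqref{kernels} then starts at $t_0$, and so
\[
\|\Omega\|_{t_0+h}\lesssim\sqrt{h/t_0}\,\|\Omega\|_{t_0+h}.
\]
For small $h$ this contradicts maximality.

Let $F=\sqrt t\,Q(a,\Omega)$. The second estimate in \eqref{basic} gives $\|\Omega\|_{T/n}\lesssim\|F\|_{T/n}$. Hence there are $c>0$ and points $(t_n,x_n,z_n)$ with $t_n\le T/n$ such that
\begin{equation}\label{near}
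|F(t_n,x_n,z_n)|\ge c\,\|\Omega\|_{t_n}H_{t_n}(x_n).
\end{equation}
Comparison with the first estimate in \eqref{basic} shows that $\xi_n=x_n/\sqrt{t_n}$ is bounded.

Set $\lambda_n=\sqrt{t_n}$ and $a_n=S_{\lambda_n,z_n}a$. Then $\|a_n\|_1\le\|a\|_T$, $a_n\to\omega^g$, $\|\Omega_n\|_1=1$ and $\Omega_n=\I Q(a_n,\Omega_n)$. Inequality \eqref{near} becomes
\[
|Q(a_n,\Omega_n)(1,\xi_n,0)|\ge cH_1(\xi_n).
\]
By Lemma \ref{lem:compact}(a), we may pass to a subsequence with $\xi_n\to\xi_\infty$ and $\Omega_n\to\Omega_\infty\in X_1$. By Lemma \ref{lem:compact}(b), the limit solves $\Omega_\infty=\I Q(\omega^g,\Omega_\infty)$, and $Q(\omega^g,\Omega_\infty)(1,\xi_\infty,0)\ne0$. Hence $\Omega_\infty\ne0$.
\end{proof}

\subsection{Step 4: Rigidity}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $\Omega=\omega-\omega^g$ is not zero. It lies in $X_T$ by Lemma \ref{lem:gauss}. It solves \eqref{eq} with $a=\frac12(\omega+\omega^g)$, which is asymptotic to $\omega^g$ by Lemma \ref{lem:limit}. Lemma \ref{lem:blowup} yields a nonzero $\Phi\in X_1$ with
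\begin{equation}\label{lin}
\Phi=\I Q(\omega^g,\Phi).
\end{equation}

Choose a real Schwartz function $\chi$ on $\R$ such that $\int\chi(z)e^{-iz\zeta}dz$ equals $1$ for $|\zeta|\le1$ and $0$ for $|\zeta|\ge2$. Put $\chi_N(z)=N\chi(Nz)$. Since $\chi_N*_z\Phi\to\Phi$ pointwise as $N\to\infty$, we can fix $N$ such that
\[
\Psi=\chi_N*_z\Phi\in X_1
\]
is nonzero. Because $\omega^g$ does not depend on $z$, the field $\Psi$ also solves \eqref{lin}. Moreover $\Psi=\chi_{2N}*_z\Psi$, which gives Bernstein's inequality
\begin{equation}\label{bernstein}
\|\partial_z\Psi\|_t\lesssim N\|\Psi\|_t\qquad(0<t\le1).
\end{equation}

Apply Lemma \ref{lem:blowup} again, now to $\Psi$ with $a=\omega^g$. The normalized rescalings $\Psi_n$ converge to a nonzero solution $\Psi_\infty\in X_1$ of \eqref{lin}. By \eqref{bernstein},
\[
\|\partial_z\Psi_n\|_1=\lambda_n\frac{\|\partial_z\Psi\|_{\lambda_n^2}}{\|\Psi\|_{\lambda_n^2}}\lesssim N\lambda_n\to0.
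\]
So $\Psi_\infty$ does not depend on $z$. This contradicts Lemma \ref{lem:planar} with $\epsilon=0$.
\end{proof}

\subsection{Proof of Corollary}

\begin{proof}[Proof of Corollary \ref{cor}]
Let $T_0\le T$ be such that $w_c$ is bounded in $B_zL^2(m)$ for $\tau\le\log T_0$. By hypothesis, every sufficiently small $T_0$ has this property. Since $[w]\le|\alpha|G_1+[w_c]$, inequality \eqref{embed} gives assumption (i) of Theorem \ref{main} on $(0,T_0]$. By \eqref{embed} and the embedding $L^2(m)\subset L^1$, condition (a) gives the first alternative in assumption (ii), and condition (b) gives the second. Thus $\omega=\omega^g$ on $(0,T_0]$.
\end{proof}

\end{document}
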